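\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}[theorem]
\newtheorem{question}{Question}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\qedclaim}{\hfill$\triangle$\smallskip}

\title{Arrangements of Pseudolines:\\ Triangles and Triple Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Kobon triangle problem asks for the largest number $p_3$ of triangular
cells in an arrangement of $n$ lines or pseudolines in the Euclidean plane. The
bound $p_3\le n(n-2)/3$ is attained for infinitely many odd~$n$. For even~$n$,
simple arrangements satisfy $p_3\le n(n-5/2)/3$, and Parpalak and Utkin
conjectured that multiple points raise this bound by at most one. We disprove
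their conjecture by a linear margin. Replacing pseudolines by belts of seven
curves, we construct arrangements of an even number of pseudolines with
$p_3\ge n(n-17/7)/3-O(1)$.

In the other direction, we show that $p_3\le n(n-11/5)/3$ for every arrangement
of an even number $n\ge4$ of pseudolines, simple or not. This also improves the
linear term of the known upper bound for straight lines.
\end{abstract}

\section{Introduction}

How many triangular cells can $n$ lines form in the plane? The question is
known as the Kobon triangle problem~\cite{Fu78}, and
Gr\"unbaum~\cite{Gr72} studied its projective version for lines and pseudolines.
Felsner and Kriegel~\cite{FK99}, building on work of Roudneff~\cite{Ro96}, showed
that $n$ pseudolines form at most $n(n-2)/3$ triangles. The doubling method of
Harborth~\cite{Ha85} and Roudneff~\cite{Ro86} attains this bound for infinitely
many odd~$n$, even with straight lines~\cite{FR98}.

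The even case is less well understood. If no three pseudolines meet in a point,
a parity argument gives a stronger bound. Bartholdi, Blanc, and
Loisel~\cite{BBL08} obtained $n(n-7/3)/3$, and Blanc~\cite{Bl11} improved this
to $n(n-5/2)/3$, which is attained infinitely often. These proofs use that no
edge lies in two triangles, and this fails when multiple points are allowed. To
our knowledge, the only improvement of $\lfloor n(n-2)/3\rfloor$ in the general
setting is that of Cl\'ement and Bader~\cite{CB07}, who subtract one for straight
lines and $n\equiv0,2\pmod 6$.

Before describing the results we fix some terms. An \emph{arrangement of
pseudolines} in the Euclidean plane is a finite family of simple curves, unbounded
in both directions, any two of which share exactly one point and cross there. In
the projective plane we use one-sided simple closed curves instead. The
\emph{multiplicity} $k(v)$ of a crossing $v$ is the number of pseudolines through
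it. A crossing is \emph{ordinary} if $k(v)=2$, \emph{multiple} if $k(v)\ge3$, and
a \emph{triple point} if $k(v)=3$. An arrangement is \emph{simple} if all its
crossings are ordinary. A \emph{triangle} is a cell with three edges, which in the
Euclidean plane has to be bounded, and $p_3(\cA)$ is the number of triangles
of~$\cA$. An edge is
\begin{description}
\item[\emph{shared},] if it lies in two triangles.
\item[\emph{unused},] if it is bounded and lies in no triangle.
\end{description}

Parpalak and Utkin~\cite{PU26b} recently showed that multiple points do help. For
$n=8,12,14$ every optimal arrangement has multiple points, and for
$n\equiv2\pmod6$ up to $n=44$ they found arrangements that exceed the simple bound
by one triangle. Their conjecture is: \emph{A Euclidean arrangement of an even
number $n$ of pseudolines has at most $\lfloor n(n-2)/3\rfloor-\lfloor n/6\rfloor$
triangles.} This number is at most $n(n-5/2)/3+1$.

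In Section~\ref{sec:many} we give counterexamples which exceed the conjectured
bound by $n/42-O(1)$. The method comes from Felsner and Scheucher~\cite{FS21}, who
disproved a conjecture of Gr\"unbaum on triangles in arrangements of
pseudocircles. They replace a curve by a narrow \emph{belt} of curves whose mutual
crossings are collected in a \emph{buckle}. Each replacement changes the number of
triangles by a controlled constant, and repetition turns a small example into a
linear violation. We replace all pseudolines of an arrangement by belts and line
up the buckles along the line at infinity, where each pair of them gains a third
of a triangle. Replacing pseudolines by bundles is also the basis of the recursive
constructions in~\cite{Ha85,Ro86,BRS97}.

In Section~\ref{sec:upper} we prove that an even number $n\ge4$ of pseudolines
forms at most $n(n-11/5)/3$ triangles. Hence, even $n$ costs a linear number of
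triangles also when multiple points are allowed. The exact coefficient remains
open, and so does the conjecture for straight lines.

\section{Even Arrangements with many Triangles}
\label{sec:many}

This section is devoted to the following theorem, which refutes the conjecture of
Parpalak and Utkin.

\begin{theorem}\label{thm:many}
There is a constant $C$ such that for every $n=7\cdot2^s+4$ with $s\ge1$ there is
a Euclidean arrangement $\cA$ of $n$ pseudolines with
\[
p_3(\cA)\ \ge\ \frac{n(n-17/7)}{3}-C .
\]
All multiple points of $\cA$ are triple points.
\end{theorem}

We work with infinite families of arrangements. Throughout the section, $O(1)$
stands for a quantity that is bounded independently of the number of pseudolines.

\subsection{Belts and Buckles}

Buckles will be described by wiring diagrams. The wires run from top to bottom,
and there are infinitely many of them to the left and to the right. A \emph{state}
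is the left-to-right order of the wires at some moment, grouped into consecutive
pairs $(xy)$ whose two wires have just crossed each other. Two operations lead from
one state to the next.
\begin{description}
\item[\emph{Move}.] Given consecutive pairs $(wx)(yz)$, cross $x$ with $y$, then
$w$ with $y$ and $x$ with~$z$. The result is $(yw)(zx)$. This creates three
crossings and two triangles.
\item[\emph{Row}.] Draw a horizontal curve across all wires. Then cross the right
wire of each pair with the left wire of the next pair. Thus
$\cdots(x_1y_1)(x_2y_2)(x_3y_3)\cdots$ becomes $\cdots(x_2y_1)(x_3y_2)\cdots$. Per
pair this creates three crossings and two triangles, one on each side of the
horizontal curve.
\end{description}
Composite steps like the move are also used in the enumeration of
triangle-maximal arrangements, see~\cite{PU26a}.

Our wires form two \emph{lanes} $(a_i)_{i\in\mathbb Z}$ and
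$(b_i)_{i\in\mathbb Z}$, and every diagram begins with the \emph{start state}
$\cdots(a_0b_0)(a_1b_1)(a_2b_2)\cdots$. The diagram consisting of $R$ rows is
the \emph{strip of width~$R$}.

Fix an integer $p\ge2$. In each lane, the wires with indices $pj+1,\dots,pj+p$
form a \emph{belt}. Wires of the same lane will cross only if they belong to the
same belt. At any moment the wires of this belt therefore occupy the \emph{places}
$pj+1,\dots,pj+p$ of their lane, counted from left to right. A state is \emph{flat}
with \emph{offset}~$\sigma$ if its pairs consist of the $a$-wire in place $i+\sigma$
followed by the $b$-wire in place~$i$. A row increases the offset by one.

A \emph{$(p,R)$-buckle} is a wiring diagram, possibly with disjoint horizontal
curves, such that
\begin{itemize}
\item it is invariant under shifting all indices by $p$,
\item no two of its curves cross twice, and
\item it ends in the flat state with offset $R$ in which every belt is reversed.
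\end{itemize}
Its \emph{loss} is $2c-3t$, where $c$ is the number of crossing pairs of curves
and $t$ is the number of triangles created per period. Rows and moves do not
contribute to the loss.

Call a crossing of two wires \emph{forward} if, just before it, the left wire is
a $b$-wire and the right one is an $a$-wire, or both are in the same lane and the
left one has the smaller index. If all crossings are forward, then no two wires
cross twice. We will often use moves of the following three kinds, where $x,x_0,a$
are $a$-wires and $y,y_0,b$ are $b$-wires:
\[
(a\,b)(x\,x_0)\to(x\,a)(x_0\,b),\qquad
(y_0\,y)(a\,b)\to(a\,y_0)(b\,y),\qquad
(y_0\,y)(x\,x_0)\to(x\,y_0)(x_0\,y).
\]
We say that a pair of $a$-wires \emph{travels} one step to the left, that a pair
of $b$-wires travels one step to the right, and that two such pairs \emph{meet},
respectively. Here all crossings between the lanes are forward. The only crossings
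within a lane are those of $x$ with $a$ and of $y$ with~$b$.

\begin{lemma}\label{lem:layer}
Let $i,j\ge1$ with $i+j=p$, and let $(x_0\,y)(x\,y_0)$ be consecutive pairs of a
$p$-periodic flat state. There is a periodic sequence of moves which leads to a
flat state, increases the offset by~$2$, and lets $x$ pass $i$ wires of its lane
to the left and $y$ pass $j$ wires of its lane to the right. No other crossings
within a lane occur, up to periodicity, and all crossings between the lanes are
forward.
\end{lemma}

\begin{proof}
A move on the two pairs gives $(x\,x_0)(y_0\,y)$. Let the first pair travel $i-1$
steps and the second one $j-1$ steps. The pair containing $y$ now meets the pair
containing the copy of $x$ in the next period, and the state is flat again.
Afterwards $x_0$ is in the former place of~$x$ and $y_0$ is in the former place
of~$y$, and the pair of $y_0$ directly follows that of~$x_0$. Hence the offset
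has grown by~$2$.
\end{proof}

We call this sequence of moves a \emph{layer}. After at most $p-1$ additional
rows, a layer can be applied with any prescribed $x$ and $y$ in each period.

A simple projective arrangement is \emph{good} if all but $O(1)$ of its edges lie
in triangles. A set of $R$ of its pseudolines, with $R$ fixed, is a \emph{corridor
of width~$R$} if there are $O(1)$ disjoint disks, the \emph{stretches}, with two
properties. In each stretch the arrangement looks like a piece of the strip of
width~$R$, with these pseudolines as the horizontal curves. Together the stretches
contain all but $O(1)$ of the crossings on these pseudolines.

\begin{lemma}\label{lem:belts}
Let $\cB$ be a good arrangement of $N$ pseudolines with a corridor of width~$R$.
Let $D$ be a $(p,pR)$-buckle with $q\le pR$ horizontal curves and loss~$\lambda$.
Then there is a projective arrangement $\cC$ of $M=p(N-R)+q$ pseudolines with
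\[
3p_3(\cC)\ \ge\ M(M-1)-\lambda N/2-O(1).
\]
If $D$ consists of rows and moves, then $\cC$ is good, and every corridor of width
$R'$ of $\cB$ formed by other pseudolines yields a corridor of width $pR'$ of~$\cC$.
\end{lemma}

\begin{proof}
We use the following principle. The arcs of an arrangement inside a disk may be
redrawn in any way that keeps their endpoints and lets any two of them cross at
most once. The result is again an arrangement, because two such arcs cross exactly
if their endpoints alternate.

\smallskip\noindent\emph{Belts.}
Replace every pseudoline of $\cB$ by a belt of $p$ parallel curves, so that every
crossing becomes a $p\times p$ grid. Along one edge of the pseudoline let the $p$
curves cross pairwise, which reverses their order. A neighborhood of a pseudoline
is a M\"obius band, so each curve closes up and we get an arrangement of $pN$
pseudolines. All but $O(1)$ pseudolines of $\cB$ traverse a stretch from top to
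bottom, and for these we place the reversal in that stretch. The other $O(1)$
reversals are placed outside the stretches, which we may shorten for this purpose.

\smallskip\noindent\emph{Tiles.}
Let $\Delta$ be a triangle of $\cB$. Cut each of the three grids at its corners
along the diagonal that separates $\Delta$ from the opposite cell. The three
halves next to $\Delta$, the belts between them, and $\Delta$ itself form a disk.
Since no two triangles of $\cB$ share an edge, these disks have disjoint interiors.

Suppose that $\Delta$ is outside the stretches and no edge of $\Delta$ carries a
reversal. Then we redraw its disk as a \emph{tile}, using the standard subdivision
of a triangle. In $\{x+y+z=p,\ x,y,z\ge0\}$, the three belts become the segments
$x=i-\frac12$, $y=i-\frac12$, and $z=i-\frac12$ for $i=1,\dots,p$. The segments
$x=i-\frac12$ and $y=j-\frac12$ cross exactly if $i+j\le p+1$, and they do so on the
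boundary if equality holds. The same is true in a half grid, so the endpoints are
preserved. A tile contains $p^2$ triangles and $3p^2/2$ crossings, where crossings
on its boundary have weight~$\frac12$.

\smallskip\noindent\emph{Buckles.}
Consider the disks of the triangles of a stretch, together with the cells they
enclose. Without the reversals, and drawn as tiles, they would show a piece of the
strip of width~$pR$, in whose start state each pair of $\cB$ is replaced by $p$
pairs taken from two belts. With the reversals, the wires connect the same endpoints
as in a $(p,pR)$-buckle.

Delete $pR-q$ of the $pR$ pseudolines that replace the corridor. In each stretch,
draw the $q$ horizontal curves and all belts that traverse it completely as in~$D$.
There remain $O(1)$ arcs near the two ends. Add them one at a time, avoiding
existing crossings and using as few new crossings as possible. Such an arc crosses
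no other arc twice, since otherwise it could be shortened by following that arc.
It therefore crosses only arcs that it crossed before the redrawing, and there are
$O(1)$ of them. This gives the arrangement~$\cC$.

\smallskip
Because $\cB$ is good, all but $O(1)$ of the $\binom M2$ crossing pairs of $\cC$
belong to tiles or to complete periods of~$D$. The deleted pseudolines affect only
$O(1)$ tiles. In a tile, three times the number of triangles equals twice the number
of crossings. In a period of $D$ it is smaller by~$\lambda$; here we may give
weight $\frac12$ to the first and the last crossing of each pair of wires instead of
weights $0$ and~$1$. Each period uses two pseudolines of~$\cB$, so there are
$N/2+O(1)$ periods. This proves the inequality.

If $D$ consists of rows and moves, then $\cC$ is simple and $\lambda=0$, so $\cC$
is good. Every triangle in a stretch of another corridor has a side on one of the
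pseudolines of that corridor. Hence only $O(1)$ of these triangles lie in the
stretches we have redrawn, and all but $O(1)$ of them have become tiles. A strip of
width $R'$ drawn with tiles is a strip of width~$pR'$.
\end{proof}

\subsection{A Buckle with Triple Points}

One horizontal curve $H_\infty$ of our main buckle will become the line at infinity,
so triangles with a side on it are of no use. Inserting $H_\infty$ into a row, just
below the horizontal curve of that row, gives $35$ crossings and $7$ useful triangles
per period when $p=7$. The resulting loss of $49$ corresponds exactly to Blanc's
bound. Triple points allow us to do better.

\begin{lemma}\label{lem:buckle}
There is a $(7,56)$-buckle with $47$ horizontal curves, one of which is $H_\infty$,
whose loss is at most $48$ even if triangles with a side on $H_\infty$ are not
counted. Its multiple points are triple points and do not lie on~$H_\infty$.
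\end{lemma}

\begin{proof}
We list one period of each state. The wires of a belt are numbered $1,\dots,7$, and
primes refer to the next belt of the same lane. After six rows the state is
\[
(a_1b_2)(a_2b_3)(a_3b_4)(a_4b_5)(a_5b_6)(a_6b_7)(a_7b_1').
\]
\begin{enumerate}
\item Apply moves to the third and fourth and to the fifth and sixth pair:
\[
(a_1b_2)(a_2b_3)(a_4a_3)(b_5b_4)(a_6a_5)(b_7b_6)(a_7b_1').
\]
Draw a horizontal curve $H$ which passes \emph{through} the last crossings of the
four new pairs, and just below the last crossings of the other three pairs.

\item Let $b_3$ cross $a_4$ and then $a_3$, let $a_7$ cross $b_6$ and then $b_7$, and
apply a move to $(b_5b_4)(a_6a_5)$. The order of the wires is now
\[
a_1\ b_2\ a_2\ a_4\ (a_3b_3)(a_6b_5)(a_5b_4)(a_7b_7)\ b_6\ b_1' .
\]

\item Apply three moves to these four pairs, from left to right:
\[
a_1\ b_2\ a_2\ a_4\ (a_6a_3)(a_5b_5)(a_7b_4)(b_7b_3)\ b_6\ b_1' .
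\]

\item Draw $H_\infty$. Then cross the wires two by two, beginning with $b_2$ and
$a_2$. Written from $a_7$ on, the new state is
\[
(a_7b_5)(b_7b_4)(b_6b_3)(a_1'b_1')(a_2'b_2')(a_6'a_4')(a_5'a_3').
\]
\end{enumerate}
Per period, these four steps create $18+4+7=29$ crossings of wires and $14$
crossings on each of $H$ and $H_\infty$, which makes $57$. They create the following
$22$ triangles, none of which has a side on~$H_\infty$.
\begin{itemize}
\item Twelve come from the six moves.
\item Two are formed in step~2, by $b_3,a_3,a_4$ and by $a_7,b_6,b_7$.
\item Three lie between $H$ and the pairs $(a_1b_2)$, $(a_2b_3)$, $(a_7b_1')$.
\item Five lie on the five edges of $H$ between its crossings with $b_3$ and $a_7$.
Their apexes are, from left to right, the crossings of $b_3$ with $a_4$, of $b_4$
with $a_4$, of $b_4$ with $a_6$, of $b_6$ with $a_6$, and of $b_6$ with $a_7$. They
are alternately below and above~$H$.
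\end{itemize}
The loss so far is at most $2\cdot57-3\cdot22=48$. From now on we use only rows and
moves.
\begin{enumerate}\setcounter{enumi}{4}
\item The pair $(a_6'a_4')$ travels two steps and meets $(b_6b_3)$:
\[
(a_7b_5)(b_7b_4)(a_6'b_6)(a_1'b_3)(a_2'b_1')(a_4'b_2')(a_5'a_3').
\]

\item The pair $(b_7b_4)$ travels one step, $(a_5'a_3')$ travels three steps, and
they meet:
\[
(a_7b_5)(a_6'b_7)(a_5'b_6)(a_1'b_4)(a_2'b_3)(a_4'b_1')(a_3'b_2').
\]
This state is flat. The $a$-belts are in the order $6512437$ and the $b$-belts in
the order $1257643$. Steps 1--6 have increased the offset by~$5$.

\item After at most six rows, apply a layer in which $a_4$ passes two wires and
$b_2$ passes five. The orders become $6541237$ and $1576432$.

\item After at most six more rows the state is
\[
(a_1b_1)(a_2b_5)(a_3b_7)(a_7b_6)(a_6'b_4)(a_5'b_3)(a_4'b_2).
\]
Apply a move to the second and third pair, then a move to the first and second pair,
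and then a row:
\[
(a_2a_1)(b_7b_1)(a_7b_5)(a_6'b_6)(a_5'b_4)(a_4'b_3)(a_3'b_2).
\]
The pair $(b_7b_1)$ travels five steps and meets $(a_2'a_1')$:
\[
(a_7b_7)(a_6'b_5)(a_5'b_6)(a_4'b_4)(a_3'b_3)(a_2'b_2)(a_1'b_1).
\]
This state is flat with orders $6543217$ and $7564321$. Compared with the first state
displayed in this step, the offset has grown by~$3$.

\item After at most six more rows, apply a layer in which $a_7$ passes six wires
and $b_5$ passes one. Now all belts are reversed.
\end{enumerate}
The crossings between the lanes are all forward. The crossings within the belts are
listed in Table~\ref{tab:crossings}, with the left wire first, and they are forward
as well. Hence no two wires cross twice.

\begin{table}[htb]\centering
\begin{tabular}{c|l|l}
step & $a$-belt & $b$-belt\\\hline
1 & 34, 56 & 45, 67\\
3 & 36 & 35, 34, 37\\
4 & 46, 35 & 47, 36\\
5 & 26, 16 & \\
6 & 45, 25, 15 & 46\\
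7 & 24, 14 & 25, 27, 26, 24, 23\\
8 & 23, 13, 12 & 57, 17, 15, 16, 14, 13, 12\\
9 & 17, 27, 37, 47, 57, 67 & 56
\end{tabular}
\caption{The $21$ crossings within each belt.}
\label{tab:crossings}
\end{table}

Apart from at most $24$ rows used for alignment, the offset has grown by
$5+2+3+2=12$. Append rows until it is~$56$. Then there are $44$ rows for alignment
and padding. Together with $H$, $H_\infty$, and the row between the moves of step~8,
this gives $47$ horizontal curves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
By enlarging $C$ we may assume that $s$ is large. For $N=2^{s-3}+2$ there is a simple
projective arrangement of $N$ pseudolines with $N(N-1)/3$
triangles~\cite{Ha85,Ro86}; see also~\cite[Section~5]{Bl11}. Each of its edges lies
in exactly one triangle, so the triangles along a pseudoline alternate between its
two sides. Hence every pseudoline is a corridor of width~$1$. Choose four of them.

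For $p=2$, a layer with $i=j=1$ followed by $2R-2$ rows is a $(2,2R)$-buckle. With
this buckle, Lemma~\ref{lem:belts} turns $N$ pseudolines into $2N-2$ and doubles the
width of the other corridors. Apply it to three of the four corridors in turn. We
obtain a good arrangement of $N=2^s+2$ pseudolines with a corridor of width~$8$.

Now apply Lemma~\ref{lem:belts} with the buckle of Lemma~\ref{lem:buckle}. The result
has $7(N-8)+47=n+1$ pseudolines. Let $\cA$ be the Euclidean arrangement in which the
pseudoline containing $H_\infty$ is the line at infinity. This pseudoline passes
through only $O(1)$ tiles, so all but $O(1)$ of the triangles counted in the proof of
Lemma~\ref{lem:belts} are triangles of~$\cA$. With $N=n/7+O(1)$ we get
\[
3p_3(\cA)\ \ge\ (n+1)n-24N-O(1)\ =\ n(n-17/7)-O(1). \qedhere
\]
\end{proof}

We do not know whether these arrangements can be realized with straight lines.

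\section{An Upper Bound for Even Arrangements}
\label{sec:upper}

Theorem~\ref{thm:many} raises the question whether multiple points can remove the
obstruction for even $n$ altogether. They cannot.

\begin{theorem}\label{thm:upper}
Every Euclidean arrangement $\cA$ of an even number $n\ge4$ of pseudolines satisfies
$p_3(\cA)\le n(n-11/5)/3$.
\end{theorem}

The theorem also covers straight lines among which some are parallel. A projective
transformation that sends a generic distant line to infinity makes all lines cross
and keeps all triangles.

As in the upper bound for pseudocircles in~\cite{FS21}, the task is to control the
shared edges. There they are traded for digons. Here they are paid for by edges at
multiple points, which may be far away.

\begin{proof}
Put $U=n(n-2)-3p_3(\cA)$; we show that $U\ge n/5$. Counting pairs of pseudolines
gives $\sum_v k(v)(k(v)-1)=n(n-1)$. The number of bounded edges is therefore
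\[
\sum_v k(v)-n\ =\ n(n-2)-\sum_v k(v)(k(v)-2).
\]
A \emph{half-edge} is a pair $(v,e)$ of a crossing and an incident edge, bounded or
not. Give it the \emph{charge} $k(v)-2$, decreased by $1$ if $e$ is shared and
increased by $1$ if $e$ is unused. There are $2k(v)$ half-edges at~$v$, so the total
charge is~$2U$. Only shared half-edges at ordinary crossings have negative charge,
namely~$-1$.

Every shared edge has a multiple endpoint. Otherwise the two other pseudolines
through its endpoints would meet at the apexes of both triangles.

\begin{claim}\label{cl:credit}
The charge can be redistributed so that no half-edge has negative charge, and
\begin{itemize}
\item an unused half-edge at an ordinary crossing has charge $1$,
\item a non-shared half-edge has charge at least $1/2$ at a triple point, and at least
$2$ at a crossing of higher multiplicity,
\item a shared half-edge at a crossing of multiplicity at least $5$ has charge at
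least~$1$.
\end{itemize}
\end{claim}

A \emph{step} is a triple $(\Delta,u,v)$, where $\Delta$ is a triangle with corners
$u,v,w$, the edge $uv$ is shared, and $v$ is multiple. If $v$ is a triple point and
$vw$ is shared, then the \emph{successor} of the step is $(\Delta',v,w)$, where
$\Delta'$ is the other triangle at~$vw$. A negative half-edge $(z,zv)$ starts two
\emph{walks}, at the steps $(\Delta,z,v)$ given by the two triangles at~$zv$. A walk
passes to the successor as long as there is one.

We have to check that each successor in a walk is again a step, that is, that $w$ is
multiple. For a step in which $v$ is a triple point, let $\alpha$ be the pseudoline
containing $uw$, and let $\beta$ be the pseudoline through $v$ containing neither
$uv$ nor $vw$. We maintain the following invariant: the crossing $c$ of $\alpha$ and
$\beta$ and the triangle $\Delta$ lie on opposite sides of the pseudoline containing
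$uv$. In the first step of a walk this holds, because $c$ is the apex of the other
triangle at~$zv$.

By the invariant, the points $c,u,w$ appear in this order on~$\alpha$. Hence $c$ and
$\Delta'$ lie on opposite sides of the pseudoline containing~$vw$. The third corner
$w'$ of $\Delta'$ is thus different from~$c$. It lies on $\beta$ because $v$ is a
triple point, so it does not lie on~$\alpha$. Therefore $w$ is multiple. If $w$ is a
triple point, then $\alpha$ and $\beta$ exchange their roles in the successor, and the
invariant holds again.

A step has at most one predecessor, and the first step of a walk has none. So the
walks are finite and pairwise disjoint. Let $(\Delta,u,v)$ be the last step of a walk.
If $v$ is a triple point, then $vw$ is not shared, and we let $(v,vw)$ pay $1/2$ to the
half-edge that started the walk. As $vw$ lies in only one triangle, this half-edge
pays at most once. If $k(v)\ge4$, we let the shared half-edge $(v,uv)$ pay~$1/2$. It
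pays at most twice and keeps at least $k(v)-4$.
\qedclaim

It remains to let every pseudoline collect a charge of $2/5$. The next claim is the
parity argument of~\cite{BBL08,Bl11}.

\begin{claim}\label{cl:parity}
If all crossings of a pseudoline $g$ are ordinary, then one of them is incident to
a shared or an unused edge.
\end{claim}

Suppose not. Then each of the $n-2$ bounded edges of $g$ lies in exactly one triangle,
and these triangles alternate between the two sides of~$g$. As $n$ is even, we may
assume that the first one is above $g$ and the last one below. Let $f$ and $f'$ be the
first and the last pseudoline crossing~$g$. The edge of $f$ directly below $g$ lies in
no triangle, so it is unbounded, and $f$ has no crossing below~$g$. Likewise $f'$ has no
crossing above~$g$. But then $f$ and $f'$ do not cross.
\qedclaim

Say that a non-shared half-edge $(v,vy)$ at a multiple point $v$ \emph{faces} a
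pseudoline $g$ if $vy$ lies in a triangle whose side opposite to $v$ is on $g$ and has
two ordinary endpoints. A half-edge faces at most one pseudoline.

\begin{claim}\label{cl:face}
Let $vxx'$ be a triangle with $v$ multiple and $xx'$ on $g$. Suppose that $x$, $x'$, and
all crossings of $g$ beyond $x'$ are ordinary. Then some half-edge $(v,vy)$ faces $g$,
where $y$ is $x'$ or lies beyond~$x'$.
\end{claim}

If $vx'$ is not shared, take $y=x'$. Otherwise, since $x'$ is ordinary, the other triangle
at $vx'$ has its side opposite to $v$ on~$g$, and we continue with this triangle.
\qedclaim

Let $g$ be a pseudoline with only ordinary crossings. If one of them is incident to an
unused edge, then $g$ takes $2/5$ from this half-edge. The half-edge has charge $1$ and
serves at most two pseudolines. Otherwise, by Claim~\ref{cl:parity}, a crossing $z$ of $g$
lies on a shared edge~$zv$. Here $v$ is multiple and not on~$g$. Applying
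Claim~\ref{cl:face} in both directions, we find two half-edges facing~$g$, and $g$ takes
$1/5$ from each.

Now let $g$ contain a multiple point. We let $g$ collect $1/5$ for each of its two
directions. Let $v$ be the last multiple point of $g$ in the given direction, and let $e$
be the following edge.
\begin{enumerate}
\item[(a)] If $e$ is not shared, then $g$ takes $1/5$ from $(v,e)$.
\end{enumerate}
Otherwise $e=vz$ with $z$ ordinary, and $e$ lies in two triangles $vzx$ and $vzy$. The points
$x,z,y$ are on one pseudoline. We use the first of the following rules that applies, possibly
after exchanging $x$ and~$y$.
\begin{enumerate}
\item[(b)] If $zx$ is shared, then $x$ is multiple, and the other triangle at $zx$ has a
side on $g$ beyond~$z$. Claim~\ref{cl:face} gives a half-edge facing $g$, and $g$ takes
$1/5$ from it.
\item[(c)] If $x$ is multiple, then $g$ takes $1/5$ from the non-shared half-edge $(x,xz)$.
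\item[(d)] Now $x$ and $y$ are ordinary. If $k(v)\ge5$, then $g$ takes $1/5$ from $(v,e)$.
For smaller $k(v)$, note that the pseudoline through $x,z,y$ meets at most $k(v)$ consecutive
edges at~$v$, and that it meets one more edge for each of $vx$ and $vy$ that is shared. If
$k(v)=4$, one of $vx,vy$ is therefore not shared, and $g$ takes $1/5$ from its half-edge
at~$v$. If $k(v)=3$, neither is shared, and $g$ takes $1/10$ from each of the two half-edges
at~$v$.
\end{enumerate}

We check that all payments are covered. A shared half-edge pays at most once, by rule~(d),
and then it has charge at least~$1$. A non-shared half-edge at a multiple point pays at most
$1/5$ by rule~(a). Any further payment is determined by the unique triangle containing its
edge. If this triangle has a second multiple corner, only rule~(c) can apply, and it applies
at most once. If the other two corners are ordinary, the half-edge pays at most $1/5$ to the
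pseudoline it faces, and it pays at most once by rule~(d). The total is at most
$1/5+1/5+1/10=1/2$ at a triple point and at most $3/5$ at a crossing of higher multiplicity.
By Claim~\ref{cl:credit} this is available. Hence $2U\ge2n/5$.
\end{proof}

Claim~\ref{cl:credit} does not use the parity of~$n$, so it also gives a short proof of the
bound $p_3\le n(n-2)/3$ from~\cite{FK99}. Theorems~\ref{thm:many} and~\ref{thm:upper} leave
the following gap.

\begin{question}
What is the largest constant $c$ such that $p_3\le n(n-2-c)/3+O(1)$ holds for all Euclidean
arrangements of an even number $n$ of pseudolines?
\end{question}

The conjecture of Parpalak and Utkin predicted $c=1/2$, and we have shown that
$1/5\le c\le3/7$. For straight lines, the corresponding constant is at least $1/5$, and it
may still be~$1/2$.

\begin{thebibliography}{99}\small

\bibitem{BBL08} N.~Bartholdi, J.~Blanc, and S.~Loisel.
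On simple arrangements of lines and pseudo-lines in $\mathbb P^2$ and $\mathbb R^2$ with the
maximum number of triangles. \emph{Contemp. Math.} 453 (2008), 105--116.

\bibitem{Bl11} J.~Blanc.
The best polynomial bounds for the number of triangles in a simple arrangement of $n$
pseudo-lines. \emph{Geombinatorics} 21 (2011), 5--17. arXiv:0801.2845.

\bibitem{BRS97} J.~Bokowski, J.-P.~Roudneff, and T.-K.~Strempel.
Cell decompositions of the projective plane with Petrie polygons of constant length.
\emph{Discrete Comput. Geom.} 17 (1997), 377--392.

\bibitem{CB07} G.~Cl\'ement and J.~Bader.
Tighter upper bound for the number of Kobon triangles. Manuscript, 2007.

\bibitem{FK99} S.~Felsner and K.~Kriegel.
Triangles in Euclidean arrangements. \emph{Discrete Comput. Geom.} 22 (1999), 429--438.

\bibitem{FS21} S.~Felsner and M.~Scheucher.
Arrangements of pseudocircles: triangles and drawings.
\emph{Discrete Comput. Geom.} 65 (2021), 261--278. arXiv:1708.06449.

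\bibitem{FR98} D.~Forge and J.~L.~Ram\'irez Alfons\'in.
Straight line arrangements in the real projective plane.
\emph{Discrete Comput. Geom.} 20 (1998), 155--161.

\bibitem{Fu78} K.~Fujimura. \emph{The Tokyo Puzzles}. Scribner, 1978.

\bibitem{Gr72} B.~Gr\"unbaum. \emph{Arrangements and Spreads}.
CBMS Regional Conference Series in Mathematics 10, AMS, 1972.

\bibitem{Ha85} H.~Harborth.
Some simple arrangements of pseudolines with a maximum number of triangles.
\emph{Ann. New York Acad. Sci.} 440 (1985), 31--33.

\bibitem{PU26a} R.~Parpalak and D.~Utkin.
Enumeration and classification of triangle-maximal pseudoline arrangements.
arXiv:2607.29236, 2026.

\bibitem{PU26b} R.~Parpalak and D.~Utkin.
Non-simple arrangements of lines and pseudolines with many triangles.
arXiv:2611.03096, 2026.

\bibitem{Ro86} J.-P.~Roudneff.
On the number of triangles in simple arrangements of pseudolines in the real projective plane.
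\emph{Discrete Math.} 60 (1986), 243--251.

\bibitem{Ro96} J.-P.~Roudneff.
The maximum number of triangles in arrangements of pseudolines.
\emph{J. Combin. Theory Ser. B} 66 (1996), 44--74.

\end{thebibliography}

\end{document}
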